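\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\invers}{^{-1}}
\newcommand{\oz}{^{(1,0)}}
\newcommand{\zo}{^{(0,1)}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A product formula for simple factor dressing]
{A product formula for the simple factor dressing of minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

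\begin{abstract}
  This note gives a short proof of a theorem of Leschke and Moriya:
  every simple factor dressing of a minimal surface which respects the
  Euclidean structure is a Goursat transformation, and the
  L\'opez--Ros deformation is one of these dressings. We write the
  holomorphic null curve as a $2\times2$ matrix and show that the
  dressing multiplies it on both sides by constant matrices. Both
  statements can be read off from this formula. We also relate the
  remaining simple factor dressings to the inverse of this matrix.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Enneper and Weierstrass, minimal surfaces in
Euclidean space have been studied as real parts of holomorphic null
curves. A complex orthogonal matrix maps null curves to null curves,
and so produces new minimal surfaces from old ones. This is the
\emph{Goursat transformation} \cite{goursat}. Its best known instance,
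see \cite{perez_ros}, is the \emph{L\'opez--Ros deformation}, which
replaces the Weierstrass data $(g,\omega)$ by $(\sigma
g,\omega/\sigma)$. It was used in \cite{lopez_ros} to classify the
complete embedded minimal surfaces of genus zero and finite total
curvature.

Another source of transformations is the theory of integrable
systems. A harmonic map comes with a family of flat connections
$d_\lambda$, and a parallel subbundle of one connection $d_\mu$
determines a new harmonic map, a \emph{simple factor dressing},
\cite{uhlenbeck}, \cite{terng_uhlenbeck}. Applied to the conformal
Gauss map, this construction transforms Willmore surfaces into
Willmore surfaces, \cite{leschke}, \cite{burstall_quintino}. In
particular, it applies to minimal surfaces.

Leschke and Moriya \cite{LM} discovered that the two constructions are
related; see also their survey \cite{LM_survey}. They showed that the
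simple factor dressings of a minimal surface $f: M\to\R^4$ which
respect the point at infinity are given by the pole $\mu$ and two unit
quaternions $m,n$. Each of them is a Goursat transformation with an
explicit matrix, and the L\'opez--Ros deformation occurs for
$m=n=\frac12(1-i-j-k)$. Since then, Goursat transformations have also
been obtained by dressing a holomorphic frame \cite{RSZ}, and the
L\'opez--Ros deformation has appeared in iterated Darboux
transformations of the catenoid \cite{TY}. These results concern other
transformations, and we know of no other proof of the theorem of
\cite{LM}.

The purpose of this note is to derive that theorem from one
formula. Let $I$ be right multiplication by $i$ on the quaternions. We
use $I$ both for the spectral parameter and as the imaginary unit of
the null curve. Then $\Phi=f+If^*$, with $f^*$ a conjugate of $f$, is
a complex $2\times2$ matrix, and the quadratic form on $\C^4$ is the
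determinant. We show that the dressed surface is the real part of
\begin{equation}
\label{eq:product}
\hat\Phi=(p+I)\,\Phi\,(q+I)\invers\,,
\end{equation}
where $p=ncn\invers$, $q=mcm\invers$ and
$c=i\frac{1+\mu}{1-\mu}$. The constant matrices $p+I$ and $q+I$ are
similar, so \eqref{eq:product} preserves determinants and is a Goursat
transformation. For $m=n$ it is, in a suitable basis, the conjugation
by a diagonal matrix. This multiplies the two off--diagonal entries by
reciprocal factors $\sigma^{\pm1}$, which is exactly what the
L\'opez--Ros deformation does.

We compare this with the original argument, using the numbering of the
2014 preprint of \cite{LM}. Two ideas are taken from there: the form
of the parallel sections (Proposition~3.2), which we verify by
substitution, and the choice of the section to which the dressing is
applied (Lemma~5.5). A factorisation of the differential of the
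dressed surface, with non--constant factors, also occurs there
(Corollary~5.9). The matrix model of $\C^4$ is classical; for recent
uses in minimal surface theory see \cite{RSZ}, \cite{ASSV},
\cite{AG}. The new step is the factorisation \eqref{eq:product} with
constant factors. It replaces three parts of the original proof: the
left and right associated families, which were used to prove
minimality; the separate computations on $\C$ and $\C j$, with their
hyperbolic and trigonometric identities, which gave the Goursat matrix
(Theorem~6.1); and the comparison of two coordinate formulae which
identified the L\'opez--Ros deformation (Theorems~2.4 and 6.3). In
addition, an eigenvector argument finds the admissible parallel
bundles, with no case distinction on the right normal.

No result of \cite{LM} is assumed. After fixing notation in
Section~\ref{sec:minimal}, we prove \eqref{eq:product} in
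Sections~\ref{sec:family} and \ref{sec:dressing}, and read off the
Goursat matrix and the L\'opez--Ros deformation in
Theorems~\ref{thm:goursat} and \ref{thm:lopezros}. The rest of the
note is not needed for the proof. It treats the dressings which move
the point at infinity, and the example of the catenoid.

\section{Minimal surfaces}
\label{sec:minimal}

This section collects standard facts and definitions; our reference
for the quaternionic description of surfaces is
\cite{coimbra}. Throughout, $M$ is a connected Riemann surface with
universal cover $\tilde M$ and complex structure $J$, and
$*\eta=\eta\circ J$ for a 1--form $\eta$.

\subsection{Null curves as matrices}

Let $\R^4=\H$, and let $\R^3$ be the span of $i,j,k$. The complex
numbers $\C=\Span_\R\{1,i\}$ act as scalars on $\H$ and $\H^2$ from
the right, and $I$ denotes right multiplication by $i$. Quaternions act
on $\H$ from the left, and so commute with $I$. For $u,v\in\H$ we
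identify the vector $X\in\C^4$ with coordinates $X_l=u_l+iv_l$ with
the complex linear map
\[
X=u+Iv:\ x\mapsto ux+vxi\,,\qquad\text{and write}\qquad \Re X=u\in\H\,.
\]
In the complex basis $(1,j)$ of $\H$ this map is
\begin{equation}
\label{eq:matrix}
X=\begin{pmatrix} X_0+iX_1 & -(X_2+iX_3)\\ X_2-iX_3 & X_0-iX_1\end{pmatrix},
\qquad \det X=X_0^2+X_1^2+X_2^2+X_3^2\,.
\end{equation}
Thus $\C^4=\End_\C(\H)$, and $\Oo(4,\C)$ consists of the complex
linear maps of this space which preserve the determinant.

A \emph{minimal surface} is a non--constant conformal harmonic map
$f:M\to\R^4$; we allow branch points. A \emph{conjugate surface}
$f^*:\tilde M\to\R^4$ is a solution of $df^*=-*df$. Then
$\Phi=f+If^*$ is a \emph{holomorphic null curve}, that is, $\Phi$ is
holomorphic and $\det d\Phi=0$. Conversely, the real part of a
non--constant holomorphic null curve is minimal. In particular, the
\emph{Goursat transformation} $\Re(\mathcal A\Phi)$ is minimal for
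every $\mathcal A\in\Oo(4,\C)$.

The \emph{Weierstrass data} of $f$, defined when $\omega\not\equiv0$, are
\begin{equation}
\label{eq:data}
\omega=d\Phi_1-i\,d\Phi_2\,,\qquad g_1=\frac{d\Phi_3}\omega\,,\qquad
g_2=\frac{d\Phi_0}\omega\,.
\end{equation}
They determine $d\Phi$, because $\det d\Phi=0$. The
\emph{L\'opez--Ros deformation} of $f$ with parameter
$\sigma\in\C\setminus\{0\}$ is the minimal surface, unique up to
translation, with data $(\sigma g_1,\sigma g_2,\omega/\sigma)$. For a
surface in $\R^3$ we have $g_2=0$, and this is the classical
deformation.

\subsection{The conformal Gauss map}

The \emph{left and right normals} $N,R$ of a minimal surface $f$ are
the unit imaginary quaternions with $*df=Ndf=-dfR$. Thus
\begin{equation}
\label{eq:normals}
df^*=-Ndf=dfR\,,\qquad d\Phi=(1-IN)\,df=df\,(1+IR)\,.
\end{equation}
The $i$--eigenlines of $N$ and $R$ are therefore the image and the
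kernel of the holomorphic form $d\Phi$, so $N$ and $R$ extend smoothly
into the branch points. Since $df^*$ is closed we have $dN\wedge
df=df\wedge dR=0$, that is, $*dN=-NdN$ and $*dR=-RdR=dR\,R$.

In the 4--sphere $\H\mathbb P^1$, the point at infinity is $e\H$ and
the surface $f$ is the line bundle $L=\psi\H$, where
\[
e=\begin{pmatrix}1\\0\end{pmatrix},\qquad
\psi=\begin{pmatrix}f\\1\end{pmatrix},\qquad d\psi=e\,df\,.
\]
The \emph{conformal Gauss map} of a minimal surface is the
quaternionic linear endomorphism $S$ with
\[
Se=eN\,,\qquad S\psi=-\psi R\,,
\]
see \cite[p.~42]{coimbra}. Differentiation gives $(dS)e=e\,dN$ and
$(dS)\psi=-\psi\,dR$. Hence the \emph{Hopf field}
$A=\frac14(*dS+SdS)$ satisfies
\begin{equation}
\label{eq:hopf}
Ae=0\,,\qquad 2A\psi=-\psi\,dR\,R\,,\qquad 2\,{*A}\psi=\psi\,dR\,.
\end{equation}

\section{The associated family of flat connections}
\label{sec:family}

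The \emph{associated family} of $S$ consists of the complex
connections
\[
d_\lambda=d+(\lambda-1)A\oz+(\lambda\invers-1)A\zo\,,\qquad
\lambda\in\C\setminus\{0\}\,,
\]
on $\tilde M\times\H^2$, where $A\oz=\frac12(A-I{*A})$ and
$A\zo=\frac12(A+I{*A})$. We fix $\mu\in\C\setminus\{0,1\}$ and put
\begin{equation}
\label{eq:c}
c=i\,\frac{1+\mu}{1-\mu}\,,\qquad\text{so that}\qquad
c+i=\frac{-2i}{\mu-1}\,,\qquad c-i=\frac{2i}{\mu\invers-1}\,.
\end{equation}
In particular, $c\ne\pm i$, and $c$ is real exactly when $|\mu|=1$.

The constant sections $en$, $n\in\H$, are $d_\mu$--parallel since
$Ae=0$. For $m\in\H$ consider
\[
\varphi_m=\psi\beta-e(f^*m+fmc)\,,\qquad \beta=Rm+mc\,.
\]
From $df^*=dfR$ we get $d\varphi_m=\psi\,dR\,m$. Moreover,
$R\beta\pm\beta i=(Rm\pm mi)(c\pm i)$, so \eqref{eq:hopf} and
\eqref{eq:c} give
\begin{align*}
(d_\mu-d)\varphi_m
&=-\tfrac14\psi\,dR\,\big((R\beta+\beta i)(\mu-1)+(R\beta-\beta i)(\mu\invers-1)\big)\\
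&=-\tfrac14\psi\,dR\,\big((Rm+mi)(-2i)+(Rm-mi)\,2i\big)=-\psi\,dR\,m\,.
\end{align*}
Thus $\varphi_m$ is parallel. If $m\neq0$ then $\beta$ has no zeros,
because the eigenvalues of $R$ are $\pm i$. So the complex linear map
$(n,m)\mapsto en+\varphi_m$ is injective. Since the bundle has complex
rank four, there are no further parallel sections, and we have proved:

\begin{prop}
\label{prop:parallel}
The $d_\mu$--parallel sections are the sections $en+\varphi_m$ with
$m,n\in\H$. For $m\ne0$ the sections $e$ and $\varphi_m$ form a
quaternionic basis at every point.
\end{prop}

\section{Simple factor dressing}
\label{sec:dressing}

We use the definition of \cite[Section~5.2]{LM}, which goes back to
\cite{leschke}, in a basis free form.

\begin{definition}
  Let $W$ be a $d_\mu$--parallel complex subbundle of rank two with
  $W\oplus Wj=\tilde M\times\H^2$. Let $P$ be the quaternionic linear
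  endomorphism with $P\varphi=\varphi c$ for all $\varphi\in W$. The
  \emph{simple factor dressing} of $f$ given by $\mu$ and $W$ is the
  map $\hat f$ with line bundle
\[
\hat L=(S+P)L\,.
\]
We call the dressing \emph{Euclidean} if $S+P$, or equivalently $P$,
stabilises the point at infinity $e\H$.
\end{definition}

The Euclidean dressings are the ones studied in \cite{LM}. By
Proposition~\ref{prop:parallel}, any $m,n\in S^3$ give a Euclidean
dressing with
\[
W=\Span_\C\{en,\varphi_m\}\,.
\]
It is called the simple factor dressing with \emph{parameters}
$(\mu,m,n)$. There are no others:

\begin{lemma}
\label{lem:parameters}
Every Euclidean simple factor dressing of $f$ is a dressing with
parameters $(\mu,m,n)$, for a suitable conjugate surface $f^*$.
\end{lemma}

\begin{proof}
  If $c$ is real then $P=c$ does not depend on $W$, and any $m,n$ will
  do. Otherwise, $W$ and $Wj$ are the eigenbundles of $P$ for the
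  distinct eigenvalues $c$ and $\bar c$. At a given point, the
  invariant subspace $e\H$ contains an eigenvector $en$ of
  $P$. Replacing $n$ by $nj$ if necessary, we have $en\in W$ at this
  point, and then everywhere since $en$ and $W$ are parallel.

  Complete $en$ to a parallel frame of $W$ by a section
  $en'+\varphi_m$. Here $m\neq0$, as otherwise $W=e\H=Wj$. Changing
  $f^*$ to $f^*-n'm\invers$ removes $n'$, and real scalings give
  $m,n\in S^3$.
\end{proof}

We now prove the product formula.

\begin{theorem}
\label{thm:product}
Let $f:M\to\R^4$ be a minimal surface with null curve $\Phi=f+If^*$,
and put $p=ncn\invers$ and $q=mcm\invers$. The simple factor dressing
of $f$ with parameters $(\mu,m,n)$ is
\[
\hat f=\Re\hat\Phi\,,\qquad \hat\Phi=(p+I)\,\Phi\,(q+I)\invers\,.
\]
In particular, every Euclidean simple factor dressing of $f$ is a
minimal surface and a Goursat transformation of $f$.
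\end{theorem}

\begin{proof}
  Put $h=f^*+fq$ and $\chi=\varphi_mm\invers=\psi(R+q)-eh$. By the
  definition of $P$ we have $Pe=ep$ and $P\chi=\chi q$. The bundle $L$
  is spanned by $\psi(R+q)=\chi+eh$, so $\hat L$ is spanned by
\[
(S+P)\psi(R+q)=-\psi R(R+q)+\chi q+eph=\psi(1+q^2)+e(ph-hq)\,.
\]
Since $1+q^2\ne0$, this says that $\hat f=f+(ph-hq)(1+q^2)\invers$, that is,
\begin{equation}
\label{eq:real}
\hat f\,(1+q^2)=f+pfq+pf^*-f^*q=\Re\big((p+I)(f+If^*)(q-I)\big)\,.
\end{equation}
The formula follows from $(q-I)(1+q^2)\invers=(q+I)\invers$.

The quaternions $p$ and $q$ are conjugate, so
$\det(p+I)=\det(q+I)$. Hence $X\mapsto(p+I)X(q+I)\invers$ belongs to
$\Oo(4,\C)$, and Lemma~\ref{lem:parameters} gives the last statement.
\end{proof}

\begin{rem}
  The notation of \cite{LM} is $a=\frac{\mu+\mu\invers}2$ and
  $b=i\frac{\mu\invers-\mu}2$. Then $c=\frac b{a-1}$ and $P=\phi\frac
  b{a-1}\phi\invers$ for any frame $\phi$ of $W$. Since
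  $(1+c^2)\invers=-\frac{a-1}2$, the first equality in \eqref{eq:real}
  is the formula of \cite[Definition~5.7]{LM}. So our parameters
  $(\mu,m,n)$ are the same as theirs.
\end{rem}

\section{Simple factor dressing and the L\'opez--Ros deformation}

To find the matrix of the Goursat transformation, we diagonalise the
two constant factors. Let $\mathcal R_{n,m}$ be the rotation $v\mapsto
nvm\invers$ of $\R^4$, extended complex linearly to $\C^4$.

\begin{theorem}[{\cite[Theorems 6.1 and 6.2]{LM}}]
\label{thm:goursat}
The simple factor dressing of a minimal surface $f:M\to\R^4$ with
parameters $(\mu,m,n)$ has the null curve $\hat\Phi=\mathcal
R_{n,m}\mathcal L^\mu\mathcal R_{n,m}\invers\Phi$, where
\[
\mathcal L^\mu=\begin{pmatrix}1&0&0&0\\0&1&0&0\\
0&0&\cosh w&i\sinh w\\0&0&-i\sinh w&\cosh w\end{pmatrix},
\qquad \ee^w=\frac{1-\bar\mu\invers}{1-\mu}\,.
\]
\end{theorem}

\begin{proof}
  Let $D$ be the map $x\mapsto cx+xi$. Then $p+I=nDn\invers$ and
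  $q+I=mDm\invers$, so Theorem~\ref{thm:product} reads
\[
n\invers\hat\Phi m=D\,(n\invers\Phi m)\,D\invers\,.
\]
In the basis $(1,j)$ we have $D=\diag(c+i,\bar c+i)$, and
$(c+i)/(\bar c+i)=\ee^w$ by \eqref{eq:c}, since $\bar c+i$ is the
complex conjugate of $c-i$. By \eqref{eq:matrix}, conjugation by $D$
therefore fixes $X_0$ and $X_1$ and multiplies $X_2\pm iX_3$ by
$\ee^{\pm w}$. This is the map $\mathcal L^\mu$.
\end{proof}

\begin{theorem}[{\cite[Theorems 6.3 and 6.10]{LM}}]
\label{thm:lopezros}
Let $f$ be a minimal surface in $\R^3$ or $\R^4$, and let
$\sigma\in\C\setminus\{0\}$ with $|\sigma|\ne1$. The L\'opez--Ros
deformation of $f$ with parameter $\sigma$ is the simple factor
dressing with parameters $(\mu,m,m)$, where
\[
\mu=\frac{1-\sigma\invers}{1-\bar\sigma}\,,\qquad m=\frac{1-i-j-k}2\,.
\]
\end{theorem}

\begin{proof}
We have $|\mu|=|\sigma|\invers$, so $\mu\in\C\setminus\{0,1\}$. From
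\[
1-\bar\mu\invers=\frac{1-|\sigma|^2}{1-\bar\sigma}=\sigma(1-\mu)
\]
we get $\ee^w=\sigma$. Since $km=mi$, $im=mj$ and $jm=mk$, the vector
$m\invers Xm$ has the coordinates $(X_0,X_3,X_1,X_2)$. Thus
Theorem~\ref{thm:goursat} gives
\[
\hat\Phi_0=\Phi_0\,,\qquad\hat\Phi_3=\Phi_3\,,\qquad
\hat\Phi_1\pm i\hat\Phi_2=\sigma^{\pm1}(\Phi_1\pm i\Phi_2)\,.
\]
By \eqref{eq:data}, the Weierstrass data of $\hat f$ are $(\sigma
g_1,\sigma g_2,\omega/\sigma)$.
\end{proof}

This completes the proof of the theorem of Leschke and Moriya. Their
coordinate formulae are the real parts of the equations above. Indeed,
write $w=s+it$, so that $s=-\ln|\mu|$. Averaging
$\hat\Phi_1+i\hat\Phi_2$ with the complex conjugate of
$\hat\Phi_1-i\hat\Phi_2$, we see that the L\'opez--Ros deformation
keeps $f_0$ and $f_3$ and has
\begin{equation}
\label{eq:coordinates}
\hat f_1+i\hat f_2=\ee^{it}\big((f_1\cosh s-f_2^*\sinh s)+i(f_2\cosh s+f_1^*\sinh s)\big)\,.
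\end{equation}
In the same way, the dressing with $m=n=1$ keeps $f_0$ and $f_1$, and
satisfies \eqref{eq:coordinates} with the indices $2,3$ in place of
$1,2$.

Several further properties found in \cite{LM} are also visible in the
product formula.

\begin{cor}
  The dressing $\hat f$ with parameters $(\mu,m,n)$ has the same
  branch points as $f$, and it is complete if and only if $f$ is. Its
  normals are
\[
\hat N=(N+p)N(N+p)\invers\,,\qquad \hat R=(R+q)R(R+q)\invers\,.
\]
If $f$ takes values in $\R^3$ and $m\in n\C$, then so does $\hat f$.
\end{cor}

\begin{proof}
  We have $|d\Phi|^2=2|df|^2$, and $d\hat\Phi$ is the image of $d\Phi$
  under a constant invertible map. So the metrics of $f$ and $\hat f$
  bound each other up to constant factors. The image and the kernel of
  $d\hat\Phi$ arise from those of $d\Phi$ by applying $p+I$ and $q+I$
  respectively. By \eqref{eq:normals}, $I$ agrees with $N$ on the
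  image of $d\Phi$ and with $R$ on its kernel. This gives the
  $i$--eigenlines of $\hat N$ and $\hat R$, and hence the two
  formulae. Finally, $m\in n\C$ implies $p=q$, and conjugation
  preserves the trace $2\Phi_0$.
\end{proof}

\section{Non--Euclidean simple factor dressing}

The dressings which move the point at infinity are described by the
inverse matrix $\Phi\invers$. It is again a null curve, because
$d(\Phi\invers)=-\Phi\invers d\Phi\,\Phi\invers$. Up to a reflection,
this is the holomorphic inversion of null curves which Dajczer and
Tojeiro \cite{DT} obtained in their study of superconformal surfaces.

\begin{prop}
  Let $\hat f$ be a non--Euclidean simple factor dressing of a minimal
  surface $f$. For a suitable choice of the origin of $\R^4$ and of
  $f^*$ we have, wherever $\det\Phi\ne0$,
\[
\hat f\invers=\Re(\nu\,\Phi\invers)\,,\qquad
\nu=-\frac{4\bar\mu}{|1-\mu|^2}\,,
\]
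where $\nu$ acts as a scalar on $\C^4$. On this set, $\hat f$ is thus
a M\"obius transform of a minimal surface.
\end{prop}

\begin{proof}
  Since the dressing is not Euclidean, $c$ is not real and $W$
  contains no section $en\ne0$. So the parallel sections of $W$ are
  $\varphi_m+eXm$, $m\in\H$, for a constant $X\in\End_\C(\H)$. As
  $c\notin\R$, every element of $\End_\C(\H)$ has a unique expression
  $m\mapsto um+vmc$ with $u,v\in\H$. Translating $f^*$ and $f$, we may
  therefore assume that $X=0$.

  Put $\kappa=\psi R-ef^*$ and $o=\psi-ef=\binom01$, so that
  $\varphi_m=\kappa m+omc$. We have $P\varphi_m=\varphi_mc$ for all
  $m$, and $c^2=(c+\bar c)c-|c|^2$. The same uniqueness gives
\[
P\kappa=-|c|^2o\,,\qquad Po=\kappa+(c+\bar c)\,o\,.
\]
Write $\Phi\invers=y+Iy^*$, that is, $fy-f^*y^*=1$ and
$fy^*+f^*y=0$. Then $\xi=\kappa y+oy^*=\psi(Ry+y^*)$ lies in $L$, and
$S\xi=\psi(y-Ry^*)=e+oy-\kappa y^*$. Therefore
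\[
(S+P)\xi=e+o\,\big((1-|c|^2)y+(c+\bar c)y^*\big)=e+o\,\Re(\nu\,\Phi\invers)\,,
\]
since $\nu=-(c+i)(\bar c+i)=1-|c|^2-i(c+\bar c)$ by \eqref{eq:c}.
\end{proof}

\section{Example}

We close with the catenoid, in the parametrisation of
\cite[Section~8.1]{LM}. Its null curve is
\[
\Phi(z)=(0,\,z,\,\cosh z,\,-i\sinh z)
=\begin{pmatrix} iz&-\ee^{z}\\ \ee^{-z}&-iz\end{pmatrix},\qquad z\in\C\,.
\]
The dressing with $m=n=1$ multiplies the off--diagonal entries by
$\ee^{\pm w}$. So $\hat\Phi(z)=\Phi(z+w)-(0,w,0,0)$, and $\hat f$ is a
translated and reparametrised catenoid.

The L\'opez--Ros deformation behaves differently, because the axis of
this catenoid is horizontal. Under $z\mapsto z+2\pi i$, the only
coordinate of $f$ or $f^*$ which changes is $f_1^*$, and it increases
by $2\pi$. By \eqref{eq:coordinates}, the deformation with parameter
$\sigma=\ee^{s+it}$ has the period $2\pi\sinh s\,(-\sin t,\cos
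t,0)\in\R^3$, which is non--zero for $|\sigma|\ne1$.

\end{document}
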